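\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[Sobolev Inequalities without the Co-area Formula]{Sobolev Inequalities without the Co-area Formula: Symmetrization and Self Improvement in von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification Primary: 46L52, 46L57, 46E30, 26D10.}

\begin{abstract}
We prove that weak type Sobolev inequalities for a derivation on a von Neumann algebra self improve to a P\'olya-Szeg\H{o} inequality when the heat semigroup has nonnegative curvature. Without curvature this is false. Applications include the case $p=1$ of Varopoulos' theorem and the functional Gaussian isoperimetric inequality for qubits and fermions.
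\end{abstract}\maketitle

\section{Introduction}

Much of the first order theory of Sobolev inequalities rests on one identity. If $f_k=\min\{(|f|-2^k)_+,2^k\}$, then
\begin{equation}
\sum_k\|\nabla f_k\|_{L^1}=\|\nabla f\|_{L^1}.\label{coarea}
\end{equation}
This discrete co-area formula drives Maz'ya's truncation method (cf. \cite{Ma}, \cite{BCLS}). Mart\'in, Milman and Pustylnik \cite{MMP} showed that truncation turns the weak type embedding $W_0^{1,1}(\mathbb{R}^n)\subset L^{n/(n-1),\infty}$ into a symmetrization inequality, from which one reads off the Sobolev inequalities in rearrangement invariant (r.i.) spaces, down to the end point $W_0^{1,1}\subset L^{n/(n-1),1}$. The method extends to general isoperimetric profiles (cf. \cite{MM}). For the Gaussian profile the end point is
\begin{equation}
\int_0^1(f-\mathbb{E}f)^{\ast}(t)\sqrt{\log(e/t)}\,dt\leq C\|\nabla f\|_{L^1},\label{gauss}
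\end{equation}
an inequality due to Ledoux \cite{Le1} in Gauss space and to Talagrand \cite{Ta} on the discrete cube.

All these statements make sense for operators. The integral becomes a trace, $f^{\ast}$ lists the singular values of $f$, and the gradient is a derivation, for instance a family of commutators. For $p>1$ there is a well developed theory, based on potentials and interpolation (cf. \cite{JM}, \cite{Xi}, \cite{XXY}, \cite{La}, \cite{STTZ}). At $p=1$ these tools give weak type estimates, and there is no identity (\ref{coarea}) to improve them. Even the single truncation $f\mapsto f_+$ does not respect trace norm bounds on commutators (cf. \cite{Da}). For example, for systems of qubits or fermions one knows the $L^1$ Poincar\'e inequality, that is, (\ref{gauss}) without the logarithm (cf. \cite{BL}, \cite{RWZ}, \cite{FG}). For qubits the logarithm has been obtained for projections \cite{JLLZ}, and in inequalities which involve $\|f\|_\infty$ \cite{ChL}.\footnote{The vector valued form of (\ref{gauss}) in \cite{CE} concerns the distribution of the scalar function $\|f(x)\|$, not that of the eigenvalues of $f$.}

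We shall show that the self improvement principle fails for general derivations, and that it holds when the heat semigroup has nonnegative curvature. The precise definitions are in Section \ref{tools}. In brief, $(\cM,\tau)$ is a semifinite von Neumann algebra, $\partial$ is a closed derivation and $P_t$ is its heat semigroup. Curvature is understood in the intertwining sense of Carlen-Maas \cite{CM} and Wirth-Zhang \cite{WZ}. We write $\cA$ for the bounded self-adjoint elements of the domain of $\partial$, and $\cA_m$ for those whose support has finite trace, at most $m$. The quantities $\|\partial f\|_1$ and $(\partial f)^{\ast}$ reduce to $\|\nabla f\|_{L^1}$ and $|\nabla f|^{\ast}$ on a manifold. In general they are dominated by the carr\'e du champ $|\partial f|^2=\Gamma(f,f)$:
\begin{equation}
\|\partial f\|_1\leq\tau(|\partial f|),\qquad(\partial f)^{\ast\ast}\leq3|\partial f|^{\ast\ast},\label{dom}
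\end{equation}
where $g^{\ast\ast}(t)=\frac1t\int_0^tg^{\ast}(s)ds$.

By a \emph{profile of order} $\alpha\in(0,1]$ we mean a positive function $I$ on $(0,\infty)$ such that $I(t)/t^{\alpha}$ is nondecreasing and
\[
h(t)=I(t)/t
\]
is nonincreasing. Our main result reads as follows.

\begin{theorem}
\label{main}Suppose that $P_t$ has nonnegative curvature. Let $I$ be a profile of order $\alpha$, let $0<a\leq\infty$, and put $Q_Ig(t)=\int_t^{2a}g(s)\frac{ds}{I(s)}$. Then the four conditions below are equivalent, and their best constants agree up to factors which depend only on $\alpha$.

\begin{enumerate}
\item[(i)] For every finite $m\leq a$,
\begin{equation}
h(m)\|f\|_1\preceq\|\partial f\|_1,\quad f\in\cA_m.\label{weak}
\end{equation}

\item[(ii)] For each $f\in\cA_a$ there is a function $g\geq0$ on $(0,2a)$ such that
\begin{equation}
f^{\ast}\leq Q_Ig,\qquad g^{\ast\ast}\preceq(\partial f)^{\ast\ast}.\label{PS}
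\end{equation}

\item[(iii)] For all r.i. spaces $X,Y$ on $(0,2a)$ such that $Q_I:X\to Y$ is bounded,
\[
\|f^{\ast}\|_Y\preceq\|Q_I\|_{X\to Y}\|(\partial f)^{\ast}\|_X,\quad f\in\cA_a.
\]

\item[(iv)]
\begin{equation}
\int_0^af^{\ast}(t)I(t)\frac{dt}{t}\preceq\|\partial f\|_1,\quad f\in\cA_a.\label{lorentz}
\end{equation}
\end{enumerate}
\end{theorem}

Condition (i) is the case $t=m$ of the weak type inequality $I(t)f^{\ast\ast}(t)\preceq\|\partial f\|_1$. Thus an embedding into the largest r.i. space with fundamental function $I$ forces the embedding into the smallest one. Condition (ii) is a P\'olya-Szeg\H{o} principle. For $I(t)=t^{1-1/n}$ it says that the singular values of $f$ lie below a radial function on $\mathbb{R}^n$ whose gradient is controlled by $\partial f$ in every r.i. norm. No condition on the Boyd indices is needed in (iii).

In Section \ref{appl} we give $L^2$ criteria for (i), with two main consequences. First, under nonnegative curvature the bound $\|P_t\|_{L^1\to L^\infty}\preceq t^{-n/2}$ is equivalent to $\|f\|_{L^{n/(n-1),1}}\preceq\|\partial f\|_1$. This is the end point of the noncommutative Varopoulos theorem of \cite{JM} and \cite{Xi}. Second, (\ref{gauss}) holds with an absolute constant for every observable of a system of qubits, of fermions, or of $q$-Gaussian variables. To our knowledge these results and Theorem \ref{main} are new. The same section shows that without curvature (i) does not even imply the Gagliardo-Nirenberg inequality.

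The proof never splits $\partial f$ into pieces. We remove the levels of $f$ from the top down by alternating two operations which do not increase $\|\partial f\|_1$: the heat flow and the map $f\mapsto f(1+f^2/\lambda^2)^{-1}$. After the first has flattened the gradient, the second lowers $\|\partial f\|_1$ by a definite amount, and these amounts add up. The idea of charging each scale to the decrease of an $L^1$ norm along the heat flow occurs in Stolyarov's work \cite{St} on $\mathbb{R}^n$. The damping of a test field in Lemma \ref{key} is in the spirit of Bourgain and Brezis \cite{BB}.

We make no claim about sharp constants, and we do not know if the hypothesis $\alpha>0$ can be dropped. Throughout, $A\preceq B$ stands for $A\leq CB$ with $C$ independent of the functions and variables involved, and $A\simeq B$ for $A\preceq B\preceq A$.

\section{Truncation along the Heat Flow\label{tools}}

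The goal of this section is Lemma \ref{flow}, which will take the place of (\ref{coarea}). All constants in this section are absolute.

\subsection{The Gradient}

Let $\cM$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $L^p=L^p(\cM,\tau)$. Adjoints are written $x^\dagger$. We denote by $m_f(s)=\tau(\chi_{(s,\infty)}(|f|))$ the distribution function of $f$, and by $f^{\ast}$ its right continuous inverse (cf. \cite{FK}). We put
\[
T_f(\lambda)=\tau((|f|-\lambda)_+)=\inf\{\|f-w\|_1:\|w\|_\infty\leq\lambda\}.
\]
For r.i. spaces we follow \cite{BS}.

Let $\cH$ be a Hilbert space, with norm $\|\cdot\|_2$, carrying commuting normal unital left and right actions of $\cM$ and an antiunitary involution such that $(x\xi y)^\dagger=y^\dagger\xi^\dagger x^\dagger$. Let $\partial$ be a closed densely defined operator from $L^2$ to $\cH$ with $\partial(f^\dagger)=(\partial f)^\dagger$. We assume that the bounded elements of its domain form an algebra, on which $\partial(fg)=f\partial g+(\partial f)g$. Let $P_t=e^{-tL}$, where $L$ is the self-adjoint operator of the form $\|\partial f\|_2^2$. We assume that $P_t$ preserves positivity and contracts the norms of $L^1$ and $\cM$. Then $T_{P_tf}\leq T_f$. This is the usual first order calculus of a symmetric quantum Markov semigroup (cf. \cite{CS}, \cite{WZ}).

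If $f\in\cA$, $\varphi\in C^1(\mathbb{R})$ and $\varphi(0)=0$, approximation by polynomials gives the chain rule
\begin{equation}
\partial\varphi(f)=\tilde\varphi(L_f,R_f)\partial f,\qquad\tilde\varphi(x,y)=\int_0^1\varphi'(rx+(1-r)y)dr,\label{chain}
\end{equation}
where $L_f,R_f$ are the left and right actions of $f$.

For $\xi\in\cH$ define $0\leq|\xi|\in L^2$ by $\|\xi x\|_2=\||\xi|x\|_2$, $x\in\cM$, and let
\[
\|\xi\|_\infty=\max\{\||\xi|\|_\infty,\||\xi^\dagger|\|_\infty\},\qquad\|\xi\|_1=\sup\{|\langle\eta,\xi\rangle|:\|\eta\|_\infty\leq1\}.
\]
Thus $\|\xi\|_\infty\leq1$ means that $\|\xi x\|_2\leq\|x\|_2$ and $\|x\xi\|_2\leq\|x\|_2$ for all $x\in L^2\cap\cM$. The norm $\|\xi\|_1$, which may be infinite, is the row plus column norm of Lust-Piquard and Pisier \cite{LP}. For $r=1,2,\infty$ the definitions give
\[
\|x\xi y\|_r\leq\|x\|_\infty\|\xi\|_r\|y\|_\infty,\qquad\|\xi^\dagger\|_r=\|\xi\|_r.
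\]
Finally, let $K(t,\xi)=\inf\{\|\xi_1\|_1+t\|\xi_0\|_\infty:\xi=\xi_0+\xi_1\}$.

\begin{lemma}
\label{elem}Let $\xi\in\cH$ and $x\in L^2\cap\cM$.

(a) $\|\xi x\|_1\leq\|\xi\|_2\|x\|_2$, and $\|\xi\|_1\leq\tau(|\xi|)$.

(b) If $0\leq x\leq1$ and $\tau(x)\leq m$, then $\|\xi x\|_1,\|x\xi\|_1\leq K(m,\xi)$.

(c) If $\xi=\xi^\dagger$, then $K(t,\xi)\leq3\int_0^t|\xi|^{\ast}(s)ds$.
\end{lemma}

\begin{proof}
(a) The first bound follows from $\langle\eta,\xi x\rangle=\langle\eta x^\dagger,\xi\rangle$. Apply it to $\xi q=(\xi q|\xi|^{-1/2})(q|\xi|^{1/2})$, where $q=\chi_{[1/k,k]}(|\xi|)$, and let $k\to\infty$ to get the second.

(b) By (a), $\|\xi_0x\|_1\leq\|\xi_0x^{1/2}\|_2\|x^{1/2}\|_2\leq m\|\xi_0\|_\infty$, while $\|\xi_1x\|_1\leq\|\xi_1\|_1$. For $x\xi$ take adjoints.

(c) Let $c=|\xi|^{\ast}(t)$ and $q=\chi_{(c,\infty)}(|\xi|)$. In $\xi=\xi q+q\xi q^\perp+q^\perp\xi q^\perp$ each of the first two terms has $\|\cdot\|_1$ at most $\tau(|\xi|q)\leq\int_0^t|\xi|^{\ast}$, and the last has $\|\cdot\|_\infty$ at most $c$.
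\end{proof}

For $f\in\cA$ the function $K(\cdot,\partial f)$ is therefore concave and vanishes at $0^+$. We define $(\partial f)^{\ast}$ to be its derivative, so that $(\partial f)^{\ast\ast}(t)=K(t,\partial f)/t$. Then (\ref{dom}) holds, and $\int_0^\infty(\partial f)^{\ast}\leq\|\partial f\|_1$.

\subsection{Curvature}

We use the self-adjoint case of the intertwining condition of \cite[Section 3]{WZ}. On a complete manifold with nonnegative Ricci curvature it is satisfied by the heat semigroup on $1$-forms.

\begin{definition}
The semigroup $P_t$ has nonnegative curvature if there are bounded self-adjoint operators $\vec P_t$ on $\cH$, commuting with the involution, such that $\partial P_tf=\vec P_t\partial f$ on the domain of $\partial$, and $|\vec P_t\xi|^2\leq P_t(|\xi|^2)$ for $\xi\in\cH$.
\end{definition}

This condition is in force everywhere except in Section \ref{counter}. It enters only through the next lemma, whose proof is the classical one (cf. Ledoux \cite{Le2}).

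\begin{lemma}
For $f\in\cA$, self-adjoint $g\in L^2\cap\cM$ and $t>0$,
\begin{align}
\|\partial P_tf\|_1&\leq\|\partial f\|_1,\label{S1}\\
\|\partial P_tg\|_\infty&\leq(2t)^{-1/2}\|g\|_\infty,\label{S2}\\
\|f-P_tf\|_1&\leq\sqrt{2t}\,\|\partial f\|_1.\label{S3}
\end{align}
\end{lemma}

\begin{proof}
The operator $\vec P_t$ contracts $\|\cdot\|_\infty$, and (\ref{S1}) follows by duality. For $0\leq\rho\in L^1\cap\cM$ and $0<s<t$, the Leibniz rule and the curvature condition give
\[
\frac{d}{ds}\tau\big(P_s\rho\,(P_{t-s}g)^2\big)=2\tau\big(P_s\rho\,|\partial P_{t-s}g|^2\big)\geq2\tau\big(\rho\,|\partial P_tg|^2\big).
\]
Hence $2t\,\tau(\rho|\partial P_tg|^2)\leq\|g\|_\infty^2\tau(\rho)$, which is (\ref{S2}). Now (\ref{S3}) follows from $\tau(g(f-P_tf))=\int_0^t\langle\partial P_sg,\partial f\rangle ds$.
\end{proof}

\subsection{Smooth Truncations}

We recall a standard device from the theory of operator integrals. Let $\varphi$ be real, with $\varphi(0)=0$ and $\varphi'(x)=\int e^{i\omega x}d\nu(\omega)$ for a measure of finite total variation $[\varphi]$. This is the case if $\varphi'$ is a constant plus a function in $C_0^\infty$. The number $[\varphi]$ is unchanged by translations and dilations of $\varphi'$. By (\ref{chain}), $\partial\varphi(f)$ is the image of $\partial f$ under
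\[
\xi\mapsto\int\!\!\int_0^1e^{ir\omega f}\xi e^{i(1-r)\omega f}dr\,d\nu(\omega).
\]
This map has norm at most $[\varphi]$ for $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ and $K(t,\cdot)$. If $\varphi'=0$ on $[-\lambda,\lambda]$, $\lambda\geq0$, and $p=\chi_{(\lambda,\infty)}(|f|)$, it annihilates $p^\perp(\partial f)p^\perp$. In that case
\begin{equation}
\|\partial\varphi(f)\|_1\leq2[\varphi]\,\|(\partial f)p\|_1\leq2[\varphi]\,K(m_f(\lambda),\partial f).\label{smooth}
\end{equation}

Fix an odd nondecreasing $\beta\in C^\infty(\mathbb{R})$ with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. For $\lambda>0$ put
\[
\theta_\lambda(x)=|x|\beta(x/\lambda),\qquad\Theta_\lambda(x)=\int_0^x\beta(y/\lambda)dy,\qquad H_\lambda(u)=\tau(\Theta_\lambda(u)).
\]
Then (\ref{smooth}) applies to $\theta_\lambda$ and to $\lambda\beta(\cdot/\lambda)$ with absolute constants, $|x-\theta_\lambda(x)|\leq2\lambda$, and
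\begin{equation}
T_u(2\lambda)\leq H_\lambda(u)\leq\|\theta_\lambda(u)\|_1.\label{TH}
\end{equation}
Since $H_\lambda(u)$ is an average of the numbers $T_u(y)$, the function $s\mapsto H_\lambda(P_su)$ is nonincreasing. We shall also need Klein's inequality\footnote{If $b=\beta(u/\lambda)$ and $\Psi$ is the complementary function of $\Theta_\lambda$, then $\tau(bw)\leq\int b^{\ast}w^{\ast}\leq H_\lambda(w)+\tau(\Psi(b))$, with equality for $w=u$.}
\begin{equation}
H_\lambda(u)-H_\lambda(w)\leq\tau\big(\beta(u/\lambda)(u-w)\big),\quad u,w\in\cA.\label{klein}
\end{equation}

\subsection{The Resolvent Truncation}

Smooth truncations lose a constant factor, and so cannot be iterated. For that purpose we use
\[
\varphi_\lambda(x)=\frac{x}{1+x^2/\lambda^2}=\operatorname{Re}\frac{x}{1+ix/\lambda}.
\]

\begin{lemma}
\label{key}Let $u\in\cA$ with $\|\partial u\|_1<\infty$, let $p=\chi_{(\lambda,\infty)}(|u|)$, and let $m\geq\tau(p)$, $m>0$. Then $\|\partial\varphi_\lambda(u)\|_1\leq\|\partial u\|_1$, and
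\[
\|(\partial u)p\|_1^2\leq24\,K(m,\partial u)\,\big(\|\partial u\|_1-\|\partial\varphi_\lambda(u)\|_1\big).
\]
\end{lemma}

\begin{proof}
Let $A=\partial u$ and $R=(1+iu/\lambda)^{-1}$, so that $R^\dagger R\leq1-p/2$. By (\ref{chain}), $\partial\varphi_\lambda(u)=\frac12(RAR+(RAR)^\dagger)$. Therefore
\[
\|\partial\varphi_\lambda(u)\|_1\leq\|RAR\|_1\leq\|A\|_1.
\]
Take $Y,Z\in\cH$ with $\|Y\|_\infty,\|Z\|_\infty\leq1$ and $Z=Zp$. For $0\leq\varepsilon\leq1$ let
\[
W=R^\dagger YR^\dagger+\varepsilon Z.
\]
We show that $W$ leaves the unit ball only to second order in $\varepsilon$, and only on a part of trace comparable to $m$.

Let $x\in L^2\cap\cM$ and $\zeta=xR^\dagger Y$. Splitting $xW=xWp^\perp+xWp$ we find
\[
\|xW\|_2^2\leq\|\zeta p^\perp\|_2^2+\big(2^{-1/2}\|\zeta p\|_2+\varepsilon\|xZ\|_2\big)^2\leq\|x\|_2^2+2\varepsilon^2\|xZ\|_2^2.
\]
The maps $x\mapsto Zx$ and $x\mapsto R^\dagger YR^\dagger x$ are contractions from $L^2$ to $\cH$ which commute with the right action. Hence there is a contraction $b=pb\in\cM$ with $\langle Zx',R^\dagger YR^\dagger x\rangle=\langle x',bx\rangle$. It follows that
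\begin{align*}
\|Wx\|_2^2&\leq\|x\|_2^2-\tfrac12\|px\|_2^2+2\varepsilon\|px\|_2\|bx\|_2+\varepsilon^2\|px\|_2^2\\
&\leq\|x\|_2^2+2\varepsilon^2\|bx\|_2^2+\varepsilon^2\|px\|_2^2.
\end{align*}
Put $k_1=|Z^\dagger|^2$ and $k_2=(p+2b^\dagger b)/3$. Then $0\leq k_i\leq1$ and $\tau(k_i)\leq m$, because $\tau(k_1)=\|Zp\|_2^2$ and $b=pb$. With $d_i=(1+3\varepsilon^2k_i)^{-1/2}$, the two estimates above give $\|d_1Wd_2\|_\infty\leq1$.

Since $0\leq1-d_i\leq\frac32\varepsilon^2k_i$, Lemma \ref{elem}(b) yields
\[
\|A-d_1Ad_2\|_1\leq\|(1-d_1)A\|_1+\|A(1-d_2)\|_1\leq3\varepsilon^2K(m,A).
\]
As $\|W\|_\infty\leq2$, we obtain
\begin{align*}
|\langle Y,RAR\rangle+\varepsilon\langle Z,Ap\rangle|&=|\langle d_1Wd_2,A\rangle+\langle W,A-d_1Ad_2\rangle|\\
&\leq\|A\|_1+6\varepsilon^2K(m,A).
\end{align*}
The supremum of the left hand side over $Y$ and $Z$ is $\|RAR\|_1+\varepsilon\|Ap\|_1$. If $Ap\neq0$ we conclude by choosing $\varepsilon=\|Ap\|_1/(12K(m,A))$, which is less than $1$ by Lemma \ref{elem}(b).
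\end{proof}

\subsection{Combining the Two Operations}

The factor $K(m,\partial u)$ in Lemma \ref{key} is large when the gradient is concentrated. Running the heat flow first removes it.

\begin{lemma}
\label{flow}Let $u\in\cA$ with $\|\partial u\|_1<\infty$, and let $\lambda,t,E>0$ with $T_u(\lambda/2)\leq E$. Put
\[
\mu=\|\partial u\|_1-\inf_{0<s\leq t}\|\partial\varphi_\lambda(P_su)\|_1.
\]
Then
\begin{equation}
H_\lambda(u)-H_\lambda(P_tu)+\sqrt t\,\|\partial\theta_\lambda(P_tu)\|_1\leq C\Big(\sqrt t\,\mu+\big(\sqrt t\,\mu E\big)^{1/2}\Big).\label{flowineq}
\end{equation}
\end{lemma}

\begin{proof}
Write $u_s=P_su$, $v_s=\theta_\lambda(u_s)$, $p_s=\chi_{(\lambda,\infty)}(|u_s|)$ and $F(s)=\|(\partial u_s)p_s\|_1$. Then $\tau(p_s)\leq m:=2E/\lambda$, and $F(s)\leq\|\partial u\|_1$ by (\ref{S1}). We apply (\ref{S1}) and (\ref{smooth}) to the first term of $u_{2s}=P_sv_s+P_s(u_s-v_s)$, and (\ref{S2}) to the second. This gives
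\[
K(m,\partial u_{2s})\leq C\big(F(s)+Es^{-1/2}\big).
\]
For $2s\leq t$, Lemma \ref{key} and (\ref{S1}) now yield $F(2s)^2\leq C\mu(F(s)+Es^{-1/2})$, whence
\[
F(2s)\leq\tfrac12F(s)+C\big(\mu+(\mu E)^{1/2}s^{-1/4}\big).
\]
Since $F$ is bounded and $\sum_j2^{-j}2^{j/4}<\infty$, iteration shows that
\begin{equation}
F(s)\leq C\big(\mu+(\mu E)^{1/2}s^{-1/4}\big),\quad0<s\leq t.\label{F}
\end{equation}
In view of (\ref{smooth}), this bounds the last term on the left of (\ref{flowineq}).

Next let $b=\beta(u_s/\lambda)$. By (\ref{klein}), the symmetry of $P_s$, (\ref{S3}) and (\ref{smooth}),
\begin{align*}
H_\lambda(u_s)-H_\lambda(u_{2s})&\leq\tau\big(b(v_s-P_sv_s)\big)+\tau\big((b-P_sb)(u_s-v_s)\big)\\
&\leq\sqrt{2s}\,\big(\|\partial v_s\|_1+2\lambda\|\partial b\|_1\big)\leq C\sqrt s\,F(s).
\end{align*}
Moreover $0\leq H_\lambda(u)-H_\lambda(u_s)\leq\|\beta(u/\lambda)\|_2\|u-u_s\|_2\to0$ as $s\to0$. Summing over $s=2^{-j}t$, $j\geq1$, and using (\ref{F}), we complete the proof.
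\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $c,C$ denote positive constants which depend only on $\alpha$. A profile is continuous and nondecreasing, and it satisfies
\begin{equation}
I(t)\leq\int_0^th(s)ds\leq I(t)/\alpha.\label{Ih}
\end{equation}
We set $I(0)=0$. The implication $(iv)\rightarrow(i)$ is immediate, since $h$ is nonincreasing. We shall prove $(i)\rightarrow(iv)\rightarrow(ii)\rightarrow(iii)\rightarrow(iv)$.

\begin{proof}[Proof of $(i)\rightarrow(iv)$]
Multiplying $I$ by a constant, we may suppose that (\ref{weak}) holds with constant $1$. Let $0\neq f\in\cA_a$ with $\|\partial f\|_1<\infty$. We may replace $a$ by the trace of the support of $f$, so that $a<\infty$.

\emph{Step 1: choice of levels.} Let $h_j=2^jh(a)$, and let $t_j$ be the largest point of $(0,a]$ with $h(t_j)=h_j$. Indices run over those $j\geq0$ for which this point exists; they form an initial segment. Define $\lambda_j,E_j,b_j>0$ by
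\[
E_j=T_f(\lambda_j)=t_j\lambda_j,\qquad b_j=h_jE_j=\lambda_jI(t_j).
\]
We have $h\leq2\sum_jh_j\chi_{(0,t_j]}$ on $(0,a]$, and $\int_0^{t_j}f^{\ast}\leq T_f(\lambda_j)+t_j\lambda_j=2E_j$. So the left hand side of (\ref{lorentz}) is at most $4\sum_jb_j$. For $i\leq j$ the monotonicity of $I$ gives $t_j\leq2^{i-j}t_i$, and therefore
\begin{equation}
I(t_j)\leq2^{-\alpha(j-i)}I(t_i).\label{Itj}
\end{equation}
Since $\lambda_j\leq\|f\|_\infty$, the sequence $b_j$ is bounded.

Let $\gamma=\alpha/2$. Call $j$ \emph{good} if $b_i\leq2^{\gamma|i-j|}b_j$ for all $i$. Given $i$, an index $j$ which maximizes $2^{-\gamma|i-j|}b_j$ is good, by the triangle inequality, and satisfies $b_i\leq2^{-\gamma|i-j|}b_j$. Thus $\sum_jb_j\leq C\sum_{j\text{ good}}b_j$. If $j$ is good, then by (\ref{Itj}) and $\gamma\leq1/2$,
\begin{equation}
\begin{split}
&\lambda_i\leq2^{-\gamma(j-i)}\lambda_j\quad\text{and}\quad E_i\leq4^{j-i}E_j\quad\text{for }i\leq j,\\
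&E_i\leq2^{-\gamma(i-j)}E_j\quad\text{for }i\geq j.
\end{split}\label{good}
\end{equation}

Let $r=\lceil2/\gamma\rceil$. For $j<r$, (\ref{weak}) gives $b_j\leq2^rh(a)\|f\|_1\leq2^r\|\partial f\|_1$. It therefore suffices to prove
\begin{equation}
\sum_{j\in S}b_j\leq C\|\partial f\|_1\label{goal}
\end{equation}
for every finite set $S$ of good indices $j\geq r$ which are congruent modulo $N$. Here $N=N(\alpha)$ is an even integer to be fixed in Step 3.

\emph{Step 2: estimates at a good level.} Let $\cB$ be the set of $u\in\cA$ with $T_u\leq T_f$ and $\|\partial u\|_1<\infty$. It is stable under every $P_s$ and every $\varphi_\lambda$. For $j\in S$ put $\ell_j=\lambda_j/2$ and $H_j=H_{\ell_j}$. By (\ref{TH}), $H_j(f)\geq E_j$. By (\ref{good}), $\lambda_{j-r}\leq\ell_j/2$. Hence, for $u\in\cB$,
\begin{equation}
T_u(\ell_j/2)\leq E_{j-r}\leq4^rE_j,\qquad m_u(\ell_j)\leq E_{j-r}/\lambda_{j-r}=t_{j-r}.\label{doubling}
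\end{equation}
The second bound allows us to apply (\ref{weak}) to $\theta_{\ell_j}(u)$. Together with (\ref{TH}) it gives
\begin{equation}
2^{-r}h_jH_j(u)\leq\|\partial\theta_{\ell_j}(u)\|_1.\label{useweak}
\end{equation}

A truncation at one level hardly affects the lower ones. Indeed, for $i<j$ in $S$ and $u\in\cB$,
\begin{equation}
H_i(u)-H_i(\varphi_{\ell_j}(u))\leq C_12^{-\gamma(j-i)/2}E_i,\label{loss}
\end{equation}
with $C_1$ independent of $N$. To see this, let $k=(i+j)/2$. For $x\geq0$ we have $0\leq x-\varphi_{\ell_j}(x)\leq\min\{x,x^3/\ell_j^2\}$. The function $\Theta_{\ell_i}$ is $1$-Lipschitz and vanishes on $[0,\ell_i]$. Considering separately $x\leq2\lambda_k$ and $x>2\lambda_k$, we get
\[
\Theta_{\ell_i}(x)-\Theta_{\ell_i}(\varphi_{\ell_j}(x))\leq2(2\lambda_k/\ell_j)^2(x-\ell_i/2)_++2(x-\lambda_k)_+.
\]
By (\ref{doubling}) the left hand side of (\ref{loss}) is thus at most $32(\lambda_k/\lambda_j)^24^rE_i+2E_k$, and (\ref{loss}) follows from (\ref{good}).

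\emph{Step 3: removing the levels.} For an integer $j$, say that $u\in\cB$ is \emph{$j$-admissible} if
\[
H_i(u)\geq\big(1-\tfrac12\,2^{-\gamma(j-i)/4}\big)E_i\quad\text{for all }i\in S,\ i\leq j.
\]
We claim that every $j$-admissible $u$ satisfies
\begin{equation}
\|\partial u\|_1\geq c_0\sum_{i\in S,\,i\leq j}b_i,\label{claim}
\end{equation}
with $c_0=c_0(\alpha)>0$. Since $f$ is $j$-admissible for all $j$, this will prove (\ref{goal}).

We use induction on the number of terms in the sum, the empty case being trivial. Admissibility is preserved when $j$ decreases, so we may assume that $j\in S$. Let $t=h_j^{-2}$. Call an index $i\in S$, $i<j$, \emph{damaged} if
\[
H_i(u)-H_i(P_tu)>2^{-\gamma(j-i)/4}E_i.
\]
Let $k$ be the smallest damaged index, or $k=j$ if there is none. In both cases
\begin{equation}
H_k(u)-H_k(P_tu)+\sqrt t\,\|\partial\theta_{\ell_k}(P_tu)\|_1\geq2^{-r-1}2^{-\gamma(j-k)/4}E_k.\label{lower}
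\end{equation}
For $k<j$ this holds by definition. For $k=j$, (\ref{useweak}) applied to $P_tu$ shows that the left hand side is at least $2^{-r}H_j(u)$, and $H_j(u)\geq E_j/2$.

By (\ref{doubling}) we may use Lemma \ref{flow} with $\lambda=\ell_k$ and $E=4^rE_k$. Comparing (\ref{flowineq}) with (\ref{lower}), we find
\[
\mu\geq c\,2^{-\gamma(j-k)/2}E_kh_j=c\,2^{(1-\gamma/2)(j-k)}b_k\geq c\,2^{\gamma(j-k)}b_k.
\]
Since $k$ is good, $\sum_{i=k}^jb_i\leq C2^{\gamma(j-k)}b_k$. Hence there is $s\leq t$ such that $u'=\varphi_{\ell_k}(P_su)\in\cB$ satisfies
\begin{equation}
\|\partial u\|_1-\|\partial u'\|_1\geq c_0\sum_{i=k}^jb_i.\label{drop}
\end{equation}
This defines $c_0$.

Now let $i\in S$, $i<k$, so that $i\leq k-N$. The index $i$ is not damaged, and $H_i(P_su)\geq H_i(P_tu)$. From the admissibility of $u$ and (\ref{loss}) we deduce
\[
H_i(u')\geq\big(1-(\tfrac32+C_1)2^{-\gamma(k-i)/4}\big)E_i.
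\]
Fix $N$ so that $2^{\gamma N/4}\geq3+2C_1$. Then $u'$ is $(k-N)$-admissible, and the induction hypothesis together with (\ref{drop}) gives (\ref{claim}).
\end{proof}

\begin{proof}[Proof of $(iv)\rightarrow(ii)$]
We normalize the constant in (\ref{lorentz}) to be $1$. Let $f\in\cA_a$, $K(t)=K(t,\partial f)$ and $m_k=m_f(2^k)$, $k\in\mathbb{Z}$. By (\ref{Ih}), $\int v^{\ast}h\geq\int_0^\infty I(m_v(s))ds$ for every $v$. Applying (\ref{lorentz}) and (\ref{smooth}) to $v=\theta_{2^k}(f)$, we obtain
\begin{equation}
\sum_{j>k}2^jI(m_j)\leq CK(m_k).\label{tail}
\end{equation}

Next let $s>0$, $y=f^{\ast}(2s)$, and suppose that $d=f^{\ast}(s)-y>0$. The element $v=d\,\beta(1+(|f|-y)_+/d)$ has the form $\varphi(f)$, with $\varphi'=0$ on $[-y,y]$ and $[\varphi]\leq C$. Moreover $v^{\ast}=d$ on $(0,s]$, and $m_f(y)\leq2s$. Hence (\ref{lorentz}) and (\ref{smooth}) give
\[
(f^{\ast}(s)-f^{\ast}(2s))I(s)\leq CK(2s)\leq2CK(s).
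\]
We sum over $s=2^it<a$, $i\geq0$, writing $K(2^it)=K(t)+\int_t^{2^it}K'$ and using $I(2s)\geq2^\alpha I(s)$. The result is
\begin{equation}
f^{\ast}(t)\leq C_2\Big(\frac{K(t)}{I(t)}+Q_IK'(t)\Big),\quad0<t<a.\label{pointwise}
\end{equation}

It remains to absorb the first term. Let $\Sigma$ be the set of $k$ with $m_k>0$ and $2^kI(m_k)\leq2C_2K(m_k)$. On $(0,2a)$ define
\[
g_1=\sum_{k\in\Sigma}2^kh(m_k)\chi_{(m_k,2m_k)},\qquad g=4C_2K'+4g_1.
\]
Suppose that $2^k<f^{\ast}(t)\leq2^{k+1}$, so that $t<m_k$. If $k\in\Sigma$, then $Q_Ig_1(t)\geq2^kI(m_k)/I(2m_k)\geq2^{k-1}$. If $k\notin\Sigma$, we let the variable in (\ref{pointwise}) increase to $m_k$ and get $2^k\leq2C_2Q_IK'(m_k)\leq2C_2Q_IK'(t)$. In both cases $f^{\ast}(t)\leq Q_Ig(t)$.

To estimate $g_1$, we note that
\[
\sum_{k\in\Sigma,\,m_k\leq t}2^kI(m_k)\leq CK(t).
\]
Indeed, in any finite part of this sum the term of least index is controlled by the definition of $\Sigma$, and the others by (\ref{tail}). Consequently $\int_0^tg_1\leq CK(t)$, and $g_1(s)\leq CK(s)/s\leq CK(t)/t$ for $s\geq t$. The integral of $g_1$ over any set of measure $t$ is therefore at most $CK(t)$, which proves (\ref{PS}).
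\end{proof}

\begin{proof}[Proof of $(ii)\rightarrow(iii)\rightarrow(iv)$]
By the Hardy-Littlewood-P\'olya principle (cf. \cite[Chapter 2]{BS}), the function $g$ in (\ref{PS}) satisfies $\|g\|_X\preceq\|(\partial f)^{\ast}\|_X$. This gives (iii). For (iv) take $X=L^1$ and $\|\phi\|_Y=\int_0^{2a}\phi^{\ast}h$. Fubini's theorem and (\ref{Ih}) show that $\|Q_I\|_{X\to Y}\leq1/\alpha$.
\end{proof}

\section{Sobolev Inequalities for Quantum Markov Semigroups\label{appl}}

\subsection{Quadratic Criteria}

Applying (\ref{weak}) to $f^2$ and using Lemma \ref{elem}(a), we get the Faber-Krahn inequality
\begin{equation}
h(m)\|f\|_2\preceq\|\partial f\|_2,\quad f\in\cA_m.\label{FK}
\end{equation}
We prove a converse in two situations. The second is modelled on the rotation argument of Maurey and Pisier \cite{Pi} (cf. also \cite{BL}). We say that $P_t$ \emph{comes from a deformation} if there are a semifinite algebra $\cN\supset\cM$, whose trace extends $\tau$, and trace preserving normal unital $\ast$-homomorphisms $\pi_t:\cM\to\cN$, such that for some $\kappa$
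\begin{equation}
\tau(g\,\pi_t(g))=\tau(gP_tg)\quad(g\in L^2\cap\cM),\qquad\|\pi_t(f)-f\|_1\leq\kappa\sqrt t\,\|\partial f\|_1\quad(f\in\cA).\label{def}
\end{equation}

\begin{theorem}
\label{quad}Let $P_t$ have nonnegative curvature, and let (\ref{FK}) hold for all finite $m\leq16a$. Suppose that

(a) $I(t)/t^\sigma$ is nonincreasing for some $\sigma<1$, or

(b) $P_t$ comes from a deformation.

\noindent Then (i)--(iv) of Theorem \ref{main} hold. The constants depend only on $\alpha$, on the constant in (\ref{FK}), and on $\sigma$ or $\kappa$.
\end{theorem}

\begin{proof}
Let $0\neq u\in\cA\cap L^1$, $m\leq16a$ and $\lambda=\|u\|_1/m$. Then $\theta_\lambda(u)\in\cA_m$ and $u^2\leq\theta_\lambda(u)^2+2\lambda|u|$, so that
\begin{equation}
\|u\|_2^2\leq Ch(m)^{-2}\|\partial u\|_2^2+2m^{-1}\|u\|_1^2.\label{nash}
\end{equation}
Now let $g\in\cM$ be self-adjoint, with support of trace at most $m\leq a$. We have $\|P_tg\|_1^2\leq m\|g\|_2^2$ and $\|\partial P_tg\|_2^2\leq t^{-1}\|g\|_2^2$. Also $h(16m)\geq h(m)/16$. So (\ref{nash}), with $16m$ in place of $m$, gives $\|P_tg\|_2\leq\frac12\|g\|_2$ for $t=C'h(m)^{-2}$. For this $t$,
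\begin{equation}
\|g\|_2^2\leq2\tau(g(g-P_tg)).\label{escape}
\end{equation}
Let $f\in\cA_m$. We must prove (\ref{weak}).

(a) Let $m_k=m_f(2^k)$. If $m_k>0$, we apply (\ref{escape}) to $g=\beta(2^{-k}f)$, with $m_k$ in place of $m$. By (\ref{S3}) and (\ref{smooth}),
\[
2^km_{k+1}\preceq\|\partial f\|_1/h(m_k).
\]
For $i\geq0$, the indices $k$ with $2^{-i-1}m<m_k\leq2^{-i}m$ form an interval which is bounded above. Over this interval the sum of $2^km_{k+1}$ is at most the last term plus four times the preceding one. Hence
\[
\|f\|_1\leq2\sum_k2^km_{k+1}\preceq\sum_{i\geq0}\frac{\|\partial f\|_1}{h(2^{-i}m)}\leq\frac{\|\partial f\|_1}{h(m)}\sum_{i\geq0}2^{-i(1-\sigma)}.
\]

(b) Let $M(x)=\operatorname{sgn}(x)|x|^{1/2}$. We use the H\"older estimate for the Mazur map (cf. \cite{Ri}): $\|M(x)-M(y)\|_2^2\leq C\|x-y\|_1$ for self-adjoint $x,y\in L^1(\cN)$, with $C$ absolute. With $g=M(f)$, (\ref{escape}) and (\ref{def}) give
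\begin{equation}
\|f\|_1=\|g\|_2^2\leq\|\pi_t(g)-g\|_2^2\leq C\|\pi_t(f)-f\|_1\leq C\kappa\sqrt t\,\|\partial f\|_1,\label{mazur}
\end{equation}
which is (\ref{weak}).
\end{proof}

We do not know whether Theorem \ref{quad} remains true when neither (a) nor (b) is assumed.

\subsection{Examples\label{examples}}

The following semigroups have nonnegative curvature (cf. \cite{CM}, \cite{WZ}) and come from deformations with $\kappa\leq3$. In each case $\vec P_t$ is given by a unital completely positive map, and $|\vec P_t\xi|^2\leq P_t(|\xi|^2)$ follows from the Kadison-Schwarz inequality.

In the first two examples $\cH$ is a finite sum of copies of $L^2$. For real orthonormal random variables $\omega_j$, duality and Bessel's inequality give
\begin{equation}
\mathbb{E}\Big\|\sum_j\omega_j\xi_j\Big\|_1\leq\|\xi\|_1.\label{bessel}
\end{equation}

1. \emph{Trace preserving actions $\rho$ of $\mathbb{R}^n$}, such as translations on quantum tori and quantum Euclidean spaces. Here $\partial=(\partial_1,\ldots,\partial_n)$ consists of the generators, and $\vec P_t$ is $P_t$ on each component. We take $\pi_t=\rho_{\sqrt{2t}\,\omega}$, with $\omega$ a standard Gaussian vector, and use (\ref{bessel}).

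2. \emph{Qubits.} Let $\cM=M_2(\mathbb{C})^{\otimes n}$ with its normalized trace. Let $\sigma_{jk}$, $k=1,2,3$, be the Pauli matrices at the site $j$. Put $\partial f=(i[\sigma_{jk},f]/\sqrt8)_{j,k}$. Then $L=\sum_jd_j$, where $1-d_j$ is the normalized partial trace over the site $j$, and $P_t$ is the depolarizing semigroup. It commutes with each $[\sigma_{jk},\cdot]$, so $\vec P_t$ is again $P_t$ on each component. Take independent uniform $\epsilon_j\in\{\pm1\}$ and $k_j\in\{1,2,3\}$, and let
\[
\pi_t(f)=e^{isB}fe^{-isB},\qquad B=\sum_j\epsilon_j\sigma_{jk_j},\qquad1-\tfrac43\sin^2s=e^{-t},\quad0\leq s<\tfrac\pi3.
\]
Testing on Pauli matrices shows that $\mathbb{E}\pi_t=P_t$. Since the variables $\sqrt3\,\epsilon_j\chi_{\{k_j=k\}}$ are orthonormal, (\ref{bessel}) gives
\[
\mathbb{E}\|\pi_t(f)-f\|_1\leq s\,\mathbb{E}\|[B,f]\|_1\leq s\sqrt{8/3}\,\|\partial f\|_1\leq3\sqrt t\,\|\partial f\|_1.
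\]
The customary gradient here is $|\nabla f|=(\sum_j|d_jf|^2)^{1/2}$. For Hermitian $f$ we have $\partial f=\xi+\xi^\dagger$ with $\xi_{jk}=i\sigma_{jk}d_jf/\sqrt8$. Hence, by Lemma \ref{elem}(a),
\begin{equation}
\|\partial f\|_1\leq\sqrt{3/2}\;\tau(|\nabla f|).\label{qubit}
\end{equation}

In the next two examples $\cN\supset\cM$ is finite, $\mathcal{E}:\cN\to\cM$ is the conditional expectation, and $\cH=L^2(\cN)$. The derivation is $\partial f=\frac{d}{ds}\rho_s(f)|_{s=0}$ for a trace preserving flow $\rho_s$ on $\cN$. Since $|\xi|^2=\mathcal{E}(\xi^\dagger\xi)$, we have $\|\xi\|_{L^1(\cN)}\leq\|\xi\|_1$, and so $\|\rho_s(f)-f\|_1\leq s\|\partial f\|_1$.

3. \emph{Group algebras.} Let $b$ be a cocycle of an orthogonal representation of a discrete group $G$, and let $\cM$ be the group von Neumann algebra, with unitaries $u_g$. Let $\cN$ be the crossed product by the Gaussian action, with Gaussian field $W$. Put $\rho_s(Fu_g)=e^{isW(b(g))}Fu_g$ and $\vec P_t(Fu_g)=e^{-t\|b(g)\|^2}Fu_g$. Then $P_tu_g=e^{-t\|b(g)\|^2}u_g$, and we take $\pi_t=\rho_{\sqrt{2t}}$.

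4. \emph{The $q$-Gaussian algebras} $\cM=\Gamma_q(V)$, $-1\leq q\leq1$, over a real Hilbert space $V$ (cf. \cite{BKS}). The case $q=-1$ is that of fermions. Let $\cN=\Gamma_q(V\oplus V)$. Let $\rho_s$ and $\vec P_t$ be the second quantizations of the rotation by the angle $s$ and of multiplication by $e^{-t}$. Then $P_t$ is the Ornstein-Uhlenbeck semigroup. We take $\pi_t=\rho_s$ with $\cos s=e^{-t}$, so that $s\leq\sqrt{2t}$.

\subsection{The End Point of Varopoulos' Theorem}

For the commutative theory we refer to \cite{Va} and \cite{BCLS}.

\begin{corollary}
\label{varo}Let $P_t$ have nonnegative curvature, and let $n>1$ be a real number. Then the following are equivalent.

(a) $\|P_t\|_{L^1\to L^\infty}\preceq t^{-n/2}$ for $t>0$.

(b) $\|f\|_{L^{n/(n-1),\infty}}\preceq\|\partial f\|_1$ for $f\in\cA$.

(c) $\|f\|_{L^{n/(n-1),1}}\preceq\|\partial f\|_1$ for $f\in\cA$.
\end{corollary}

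\begin{proof}
We show that each is equivalent to (\ref{weak}) with $I(t)=t^{1-1/n}$ and $a=\infty$. If (\ref{weak}) holds, we apply (\ref{lorentz}) to $\theta_\lambda(f)$, use (\ref{smooth}) and let $\lambda\to0$ to obtain (c). Clearly (c) implies (b), and (b) implies (\ref{weak}) by integration of $f^{\ast}$ over $(0,m)$.

For $f\in\cA_m$, (\ref{S3}) gives
\begin{equation}
\|f\|_1\leq\sqrt{2t}\,\|\partial f\|_1+m\|P_tf\|_\infty.\label{heat}
\end{equation}
Taking $t=Cm^{2/n}$ we see that (a) implies (\ref{weak}). Conversely, (\ref{weak}) implies (\ref{FK}) and hence (\ref{nash}), which after optimization in $m$ is Nash's inequality. If $f$ is self-adjoint and bounded, with $\|f\|_1=1$, then $y(t)=\|P_tf\|_2^2$ therefore satisfies $y^{1+2/n}\preceq-y'$. Thus $\|P_t\|_{L^1\to L^2}\preceq t^{-n/4}$, and (a) follows by duality.
\end{proof}

\begin{remark}
Suppose that $\tau(1)=1$ and that (a) holds for $t\leq1$. Then (\ref{heat}) gives (\ref{weak}) for some $a>0$. Applying (\ref{lorentz}) to $\theta_\lambda(f)$ with $\lambda=\|f\|_1/a$, we get
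\[
\|f\|_{L^{n/(n-1),1}}\preceq\|\partial f\|_1+\|f\|_1.
\]
In Example 3 we have $\|P_t\|_{L^1\to L^\infty}\leq\sum_ge^{-t\|b(g)\|^2}$. So the inequality holds for every group and cocycle with $\#\{g:\|b(g)\|\leq R\}\preceq R^n$, $R\geq1$. For the same reason it holds on the quantum tori of dimension $n\geq2$.
\end{remark}

\subsection{Gaussian Isoperimetry}

\begin{corollary}
\label{cube}There is an absolute constant $C$ such that, in Examples 2 and 4,
\begin{equation}
\int_0^1(f-\tau(f))^{\ast}(t)\sqrt{\log(e/t)}\,dt\leq C\|\partial f\|_1,\quad f\in\cA.\label{qgauss}
\end{equation}
In particular, for every $n$ and every Hermitian $f\in M_2(\mathbb{C})^{\otimes n}$,
\[
\|f-\tau(f)\|_{L(\log L)^{1/2}}\leq C\,\tau(|\nabla f|).
\]
More generally, let $X,Y$ be r.i. spaces on $(0,1)$ such that the operator $g\mapsto\int_t^1\frac{g(s)ds}{s\sqrt{\log(e/s)}}$ is bounded from $X$ to $Y$. Then in these examples
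\[
\|(f-\tau(f))^{\ast}\|_Y\leq C(X,Y)\,\big\||\partial f|^{\ast}\big\|_X.
\]
\end{corollary}

\begin{proof}
Let $I(t)=t\sqrt{\log(e/t)}$ for $t\leq1$ and $I(t)=t$ for $t\geq1$. This is a profile of order $1/2$. We use the hypercontractive estimate $\|P_tg\|_2\leq\|g\|_{1+e^{-2t}}$, proved in \cite{MO} for qubits, in \cite{CL} for $q=-1$, in \cite{Bi} for $|q|<1$ and in \cite{Ne} for $q=1$. For $g\in\cA_m$ it gives, by H\"older's inequality, $\|P_tg\|_2\leq m^{(\tanh t)/2}\|g\|_2$. Differentiating at $t=0$ we find
\[
\|\partial g\|_2^2\geq\tfrac12\log(1/m)\|g\|_2^2.
\]
So (\ref{FK}) holds for $m\leq1/2$. By Theorem \ref{quad}(b), conditions (i)--(iv) hold with $a=1/32$ and absolute constants.

Given $f\in\cA$, choose a real $c$ such that $g=M(f-c)$ has trace zero. The spectral gap of $L$ is $1$, so $g$ satisfies (\ref{escape}) with $t=1$. The computation (\ref{mazur}) then yields the Poincar\'e inequality
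\[
\|f-\tau(f)\|_1\leq2\|f-c\|_1\leq C\|\partial f\|_1.
\]
We may assume that $\tau(f)=0$ and $f\neq0$. With $\lambda=32\|f\|_1$ and $v=\theta_\lambda(f)$ we have $v\in\cA_{1/32}$, and
\[
\|f-v\|_\infty\leq C\|\partial f\|_1,\qquad\|\partial v\|_1\leq C\|\partial f\|_1,\qquad(\partial v)^{\ast\ast}\leq C(\partial f)^{\ast\ast}.
\]
Now (\ref{lorentz}) for $v$ gives (\ref{qgauss}), and the qubit inequality follows from (\ref{qubit}). The last assertion follows from (\ref{PS}) for $v$ and (\ref{dom}).
\end{proof}

\subsection{The Role of Curvature\label{counter}}

We finish by showing that Theorem \ref{main} fails without the curvature hypothesis, already for commutators of matrices.

\begin{theorem}
Let $n>1$ and $q=n/(n-1)$. For every $N\geq1$ there are a matrix algebra with its usual trace, a derivation $\partial f=(i[D_0,f],\ldots,i[D_r,f])$ with $D_l$ Hermitian, and a number $a$, such that
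\[
\sup_tt^{1/q}f^{\ast}(t)\leq2\|\partial f\|_1\quad\text{for all }f\in\cA_a,
\]
while some $f\in\cA_a$ satisfies
\[
\tau(|\partial f|)=2\sqrt N,\qquad\|f\|_q=N^{1/q},\qquad\|f\|_{L^{q,1}}\simeq N.
\]
Thus the weak type inequality does not control the Lorentz inequality and, for $n>2$, it does not control the Gagliardo-Nirenberg inequality.
\end{theorem}

\begin{proof}
Let $a=2^{N+1}$ and $V=V_0\oplus\cdots\oplus V_N$, where $\dim V_0=a+1$ and $\dim V_k=2^k$ for $k\geq1$. Let $e_k$ be the projection onto $V_k$, choose unit vectors $v_k\in V_k$, and put
\[
D_0=\sum_{k=1}^N2^{k/q}(v_kv_0^\dagger+v_0v_k^\dagger).
\]
Let $B_1,\ldots,B_r$ be Hermitian generators of the block diagonal algebra, and let $D_l=\Lambda B_l$ with $\Lambda$ large. Note that $\|\partial f\|_1\geq\max_l\|[D_l,f]\|_1$.

Write $\|f\|_{q,\infty}=\sup_tt^{1/q}f^{\ast}(t)$. If $f\in\cA_a$ commutes with all the $B_l$, then $f=\sum_{k\geq1}y_ke_k$, and
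\[
\tau(|\partial f|)=\|[D_0,f]\|_1=2\Big(\sum_k2^{2k/q}y_k^2\Big)^{1/2}\geq2\max_k2^{k/q}|y_k|\geq\|f\|_{q,\infty}.
\]
Hence $\max_l\|[B_l,f]\|_1$ is bounded away from zero on the compact set of those $f\in\cA_a$ with $\|f\|_{q,\infty}=1$ and $\|[D_0,f]\|_1\leq1/2$. For $\Lambda$ large enough the weak type inequality follows. The element $f=\sum_{k=1}^N2^{-k/q}e_k$ has the stated norms.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCLS}D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, \textsl{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995), 1033-1074.

\bibitem{BL}L. Ben Efraim and F. Lust-Piquard, \textsl{Poincar\'e type inequalities on the discrete cube and in the CAR algebra}, Probab. Theory Related Fields 141 (2008), 569-602.

\bibitem{BS}C. Bennett and R. Sharpley, \textsl{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{Bi}P. Biane, \textsl{Free hypercontractivity}, Comm. Math. Phys. 184 (1997), 457-474.

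\bibitem{BB}J. Bourgain and H. Brezis, \textsl{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. 16 (2003), 393-426.

\bibitem{BKS}M. Bo\.zejko, B. K\"ummerer and R. Speicher, \textsl{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. 185 (1997), 129-154.

\bibitem{CL}E. Carlen and E. Lieb, \textsl{Optimal hypercontractivity for Fermi fields and related non-commutative integration inequalities}, Comm. Math. Phys. 155 (1993), 27-46.

\bibitem{CM}E. Carlen and J. Maas, \textsl{Non-commutative calculus, optimal transport and functional inequalities in dissipative quantum systems}, arXiv:1811.04572.

\bibitem{ChL}F. Chang and P. Li, \textsl{Quantum Talagrand-type inequalities via variance decay}, arXiv:2601.01900.

\bibitem{CS}F. Cipriani and J.-L. Sauvageot, \textsl{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. 201 (2003), 78-120.

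\bibitem{CE}D. Cordero-Erausquin and A. Eskenazis, \textsl{Discrete logarithmic Sobolev inequalities in Banach spaces}, arXiv:2304.03878.

\bibitem{Da}E. B. Davies, \textsl{Lipschitz continuity of functions of operators in the Schatten classes}, J. London Math. Soc. 37 (1988), 148-157.

\bibitem{FK}T. Fack and H. Kosaki, \textsl{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269-300.

\bibitem{FG}J. Fu and L. Gao, \textsl{Dimension-free vector-valued $L_1$-Poincar\'e inequalities via the semigroup method}, arXiv:2612.30314.

\bibitem{JLLZ}Y. Jiao, W. Lin, S. Luo and D. Zhou, \textsl{Quantum KKL-type inequalities revisited}, arXiv:2411.12399.

\bibitem{JM}M. Junge and T. Mei, \textsl{Noncommutative Riesz transforms: a probabilistic approach}, Amer. J. Math. 132 (2010), 611-680.

\bibitem{La}L. Lafleche, \textsl{On quantum Sobolev inequalities}, arXiv:2210.03013.

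\bibitem{Le1}M. Ledoux, \textsl{Isop\'erim\'etrie et in\'egalit\'es de Sobolev logarithmiques gaussiennes}, C. R. Acad. Sci. Paris 306 (1988), 79-82.

\bibitem{Le2}M. Ledoux, \textsl{A simple analytic proof of an inequality by P. Buser}, Proc. Amer. Math. Soc. 121 (1994), 951-959.

\bibitem{LP}F. Lust-Piquard and G. Pisier, \textsl{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991), 241-260.

\bibitem{MM}J. Mart\'in and M. Milman, \textsl{Pointwise symmetrization inequalities for Sobolev functions and applications}, Adv. Math. 225 (2010), 121-199.

\bibitem{MMP}J. Mart\'in, M. Milman and E. Pustylnik, \textsl{Sobolev inequalities: symmetrization and self-improvement via truncation}, J. Funct. Anal. 252 (2007), 677-695.

\bibitem{Ma}V. G. Maz'ya, \textsl{Sobolev Spaces}, Springer-Verlag, New York, 1985.

\bibitem{MO}A. Montanaro and T. Osborne, \textsl{Quantum Boolean functions}, Chicago J. Theoret. Comput. Sci. (2010), Article 1.

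\bibitem{Ne}E. Nelson, \textsl{The free Markoff field}, J. Funct. Anal. 12 (1973), 211-227.

\bibitem{Pi}G. Pisier, \textsl{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986, pp. 167-241.

\bibitem{Ri}\'E. Ricard, \textsl{H\"older estimates for the noncommutative Mazur maps}, Arch. Math. 104 (2015), 37-45.

\bibitem{RWZ}C. Rouz\'e, M. Wirth and H. Zhang, \textsl{Quantum Talagrand, KKL and Friedgut's theorems and the learnability of quantum Boolean functions}, arXiv:2209.07279.

\bibitem{St}D. Stolyarov, \textsl{Hardy-Littlewood-Sobolev inequality for $p=1$}, arXiv:2010.05297.

\bibitem{STTZ}F. Sukochev, R. Tastankul, K. Tulenov and D. Zanin, \textsl{Fractional Sobolev embeddings on noncommutative torus}, arXiv:2606.03185.

\bibitem{Ta}M. Talagrand, \textsl{Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem}, Geom. Funct. Anal. 3 (1993), 295-314.

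\bibitem{Va}N. Th. Varopoulos, \textsl{Hardy-Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985), 240-260.

\bibitem{WZ}M. Wirth and H. Zhang, \textsl{Complete gradient estimates of quantum Markov semigroups}, arXiv:2007.13506.

\bibitem{Xi}X. Xiong, \textsl{Noncommutative harmonic analysis on semigroup and ultracontractivity}, arXiv:1603.04247.

\bibitem{XXY}X. Xiong, Q. Xu and Z. Yin, \textsl{Sobolev, Besov and Triebel-Lizorkin spaces on quantum tori}, Mem. Amer. Math. Soc. 252 (2018).
\end{thebibliography}
\end{document}
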